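\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Photon correlations of a single atom in a half-cavity\\
to all orders in laser drive and back-action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The stationary photon correlation function of a laser-driven two-level atom
in front of a distant mirror is derived for arbitrary intensity, detuning and
delay, and for every feedback strength $\epsilon<1$. It is given by a series
in $\epsilon$ whose terms are elementary integrals of free-space Bloch
propagators. For $\epsilon<1/16$ the series converges geometrically, with an
error bound independent of all other parameters. For every $\epsilon<1$ we
prove that the system forgets its initial state at an explicit rate, and that
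a fixed resummation of the series is exact. The known weak-excitation formula
is the low-intensity limit of the first term. The second term makes the
coincidence rate depend on the mirror phase.
\end{abstract}

\maketitle

A single emitter facing a mirror is one of the simplest systems in which a
quantum object interacts with its own past. With trapped ions and
superconducting qubits this arrangement has served to inhibit and enhance
spontaneous emission \cite{Eschner,Hoi} and to shift atomic levels
\cite{Wilson}. Recently the fluorescence spectrum has been recorded in a regime
where the drive, the feedback and the retardation are all strong \cite{Chen}.

A sensitive probe of such a system is the second order correlation function
$G^{(2)}(T)$. In free space it shows anti-bunching \cite{KDM} and follows
directly from the Bloch equations, because a detection resets the atom. With a
mirror at distance $L$, the light emitted during the preceding round-trip time
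$\tau=2L/c$ is not reset. Dubin {\it et al.}\ \cite{Dubin} measured
$G^{(2)}(T)$ in this situation for a Ba$^+$ ion. They found a coincidence rate
independent of the round-trip phase $\phi$, a kink at $T=\tau$, and a
bunching-like profile at a node of the standing wave. Following Dorner and
Zoller \cite{DZ}, they described these features by
\begin{equation}
G^{(2)}(T)\propto
|2\beta(T)\cos\phi-\beta(|T-\tau|)-\beta(T+\tau)|^2 ,
\label{old}
\end{equation}
where $\beta$ is the excited-state amplitude in free space. Two approximations
enter here. An amplitude describes the atom only at weak excitation, and the
action of the returning light on the atom is left out.

Removing both at once is difficult, since the half-cavity then holds an
unbounded number of photons entangled with the atom. Spontaneous decay was
solved by Cook and Milonni \cite{CM}, and Ref.~\cite{DZ} treats the driven atom
at low intensity or to first order in the feedback. Two-photon scattering theory
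gives $G^{(2)}$ for any feedback, but only at weak drive
\cite{Fang,Guo,Guimond}. Fluorescence behind an unbalanced interferometer is
understood at any drive, but involves no feedback \cite{Wang,Hu}. Grimsmo's
mapping onto a cascade of atoms is exact for a finite number of round trips,
with a dimension that grows exponentially in that number \cite{Grimsmo,Whalen}.
The general steady state has been reached numerically with tensor networks
\cite{PZ}, most completely by Vodenkova and Pichler \cite{VP}, who also give a
mean-field approximation. To our knowledge there is neither an exact expression
for the stationary $G^{(2)}$ in the general regime, nor a proof that this
function exists and is unique.

In this letter we provide both for a two-level atom, at any drive and delay and
for any feedback short of the perfectly lossless limit. We then re-examine the
three features observed in Ref.~\cite{Dubin}.

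We use the model of Ref.~\cite{DZ}: an atom at rest, coupled to a broadband
field in the rotating wave approximation. Let $\sigma=|g\rangle\langle e|$,
$\sigma_z=[\sigma^\dag,\sigma]$ and $\hbar=1$. In the frame rotating at the
laser frequency, the free-space Bloch equations are $\dot\rho=\cL\rho$ with
\begin{equation}
\cL X=-i\Big[\Delta\sigma^\dag\sigma-\frac{\Omega}{2}(\sigma+\sigma^\dag),X\Big]
+\Gamma\Big(\sigma X\sigma^\dag-\frac12\{\sigma^\dag\sigma,X\}\Big).
\end{equation}
Here $\Delta$ is the detuning, $\Omega\ge0$ the Rabi frequency and $\Gamma$ the
decay rate. We call the stationary solution $\rho_s$ and its excited population
$p$. In front of the mirror, the damping term is replaced by the interaction
$i[B^\dag(t)\sigma-\sigma^\dag B(t)]$, where $[B(t),B^\dag(t')]=\kappa(t-t')$
and
\begin{equation}
\kappa(u)=\Gamma\delta(u)-\frac{\epsilon\Gamma}{2}
\big[e^{i\phi}\delta(u-\tau)+e^{-i\phi}\delta(u+\tau)\big].
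\label{kernel}
\end{equation}
For an ion, $\epsilon$ is the fraction of the emission that belongs to the
mirror mode. For an atom in a waveguide it is the amplitude reflectivity of the
mirror. A node corresponds to $\phi=0$.

In the initial state $\Psi$ at $t=0$ the field is in the vacuum and the atom is
arbitrary. Up to a constant and vacuum terms, the detected field is
$E(t)=\sigma(t)-\mu\sigma(t-\tau)$. The ideal ion set-up has $\mu=e^{i\phi}$ and
the waveguide has $\mu=\epsilon e^{i\phi}$. To cover both we keep $\mu$ as an
independent parameter with $|\mu|\le1$. For $t\ge\tau$ and $T\ge0$ one has
\cite{DZ,Dubin}
\begin{equation}
G^{(2)}(t,t+T)=\|\cT E(t+T)E(t)\Psi\|^2 ,
\label{def}
\end{equation}
where $\cT$ places later operators $\sigma$ to the left. We seek the limit
$G^{(2)}(T)$ as $t\to\infty$.

The solution is built from four maps on $2\times2$ matrices, which we call
vertices,
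\begin{equation}
J_+X=\sigma X,\quad J_-X=X\sigma^\dag,\quad
K_+X=[\sigma^\dag,X],\quad K_-X=[X,\sigma].
\end{equation}
For vertices $A_j$ at times $t_1\le\dots\le t_m$, written in any order, we define
the free-space correlation
\begin{equation}
\langle\!\langle A_m(t_m)\cdots A_1(t_1)\rangle\!\rangle
=\tr\big[A_me^{\cL(t_m-t_{m-1})}\cdots A_2e^{\cL(t_2-t_1)}A_1\rho_s\big].
\label{bracket}
\end{equation}
The $J_\pm$ commute, so their order at equal times is immaterial. A detection
is represented by
$\cD(t)=[J_+(t)-\mu J_+(t-\tau)][J_-(t)-\mu^*J_-(t-\tau)]$, and we set
\begin{equation}
G_n(T)=\frac{(\Gamma/2)^n}{n!}\sum_{\alpha_1,\dots,\alpha_n=\pm}
\int_{\mathbb R^n}\!d^ns\;
\Big\langle\!\!\Big\langle\cD(T)\cD(0)\prod_{j=1}^n
e^{i\alpha_j\phi}K_{\alpha_j}(s_j)J_{\alpha_j}(s_j-\tau)
\Big\rangle\!\!\Big\rangle .
\label{Gn}
\end{equation}
Each pair $KJ$ describes light that leaves the atom at $s_j-\tau$ and drives it
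at $s_j$. For each ordering of the times the integrand is a sum of polynomials
times exponentials, so that all the integrals are elementary.

We prove three statements, valid for all $\Omega$, $\Delta$, $\phi$, $\tau>0$
and $T\ge0$. First, for $0\le\epsilon<1/16$ and every $M\ge0$,
\begin{equation}
\Big|G^{(2)}(T)-\sum_{n=0}^M\epsilon^nG_n(T)\Big|\le256\,(16\epsilon)^{M+1}.
\label{A}
\end{equation}
This range includes the value $\epsilon\approx1.5\%$ of Ref.~\cite{Dubin}.
Second, for every $0\le\epsilon<1$ the stationary limit exists and does not
depend on the initial atomic state. With $\nu=\Gamma+|\Delta|+\Omega/2$,
\begin{equation}
|G^{(2)}(t,t+T)-G^{(2)}(T)|\le16\,e^{-\lambda(t-3\tau)},\qquad
\lambda=\frac{10^{-5}\,\Gamma(1-\epsilon^2)}{(1+\nu\tau)^2}
\exp\Big(-\frac{2\pi\Gamma\tau\epsilon^2}{1-\epsilon^2}\Big).
\label{B}
\end{equation}
Third, $G^{(2)}(T)$ is analytic in $\epsilon$ on the whole interval
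$0\le\epsilon<1$, where it is given by
\begin{equation}
G^{(2)}(T)=G_0(T)+\lim_{\eta\to0^+}\sum_{n=1}^\infty
n^{-\eta n}\,\epsilon^n\,G_n(T).
\label{C}
\end{equation}

We begin with the series at finite $t$. By Wick's theorem, tracing out the
vacuum field inserts into the time-ordered evolution of the driven atom the
factor \cite{Whalen}
\begin{equation}
\exp\Big\{-\!\int_{s>s'}\!\!ds\,ds'\,\big[\kappa(s-s')K_+(s)J_+(s')
+\kappa^*(s-s')K_-(s)J_-(s')\big]\Big\}.
\label{wick}
\end{equation}
The operators in Eq.~(\ref{def}) insert $\cD(t+T)\cD(t)$. The instantaneous part
of $\kappa$ counts with half weight and gives
$-\frac\Gamma2(K_+J_++K_-J_-)$, the damping term of $\cL$. We expand in the
delayed part and shift all times by $-t$. The result is
$G^{(2)}(t,t+T)=\sum_n\epsilon^nG_n^{\,t}(T)$. Here $G_n^{\,t}$ is
Eq.~(\ref{Gn}) with the integrals restricted to $s_j-\tau>-t$, and with $\rho_s$
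in Eq.~(\ref{bracket}) replaced by the initial state evolved with $\cL$ from
$-t$ to $t_1$.

In the trace norm $\|\cdot\|_1$, the maps $J_\pm$ and $e^{\cL u}$ have norm at
most 1, and $K_\pm$ at most 2. Since $K_\pm X$ is traceless, the integrand
vanishes when the last vertex is a $K$, and in particular when some $s_j>T$.
Hence
\begin{equation}
|G_n^{\,t}(T)|\le16\,[2\Gamma(t+T)]^n/n!\,,
\label{finite}
\end{equation}
and the series converges for all $\epsilon$ at finite $t$. This estimate is
useless as $t\to\infty$. To control that limit we use the decay of traceless
matrices,
\begin{equation}
\|e^{\cL u}X\|_1\le e^{-\Gamma u/2}\|X\|_1\qquad\text{if }\tr X=0 .
\label{decay}
\end{equation}
To verify it, expand $X$ in Pauli matrices with a complex coefficient vector
${\bf x}$. Then
$\|X\|_1^2=2|{\bf x}|^2+2|{\bf x}\cdot{\bf x}|
=4\max_\vartheta|{\rm Re}(e^{i\vartheta}{\bf x})|^2$.
The vector evolves under a real generator with symmetric part
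$-{\rm diag}(\Gamma/2,\Gamma/2,\Gamma)$, whatever the laser parameters. Each real
vector ${\rm Re}(e^{i\vartheta}{\bf x})$ therefore shrinks at least at the rate
$\Gamma/2$.

Convergent expansions around a mixing Markovian evolution were used by De Roeck
and Kupiainen for weakly coupled reservoirs \cite{DRK}. Here the memory time
$\tau$ may be arbitrarily long, and we need a count in which it does not
appear. Multiplying out $\cD(T)\cD(0)$ gives 16 terms with coefficients of
modulus at most 1. Each has four vertices at fixed times, which we call roots;
coinciding roots are given a fixed order. Wherever the integrand is nonzero,
each $K(s_j)$ is followed by a next vertex, after some time $u_j$. We attach the
pair $j$ to that vertex. No vertex receives two pairs. If the vertex belongs to
the pair $i$, then $s_i>s_j$, so there are no loops. As each pair offers two
points of attachment, the pairs form four binary trees, possibly empty, hanging
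from the roots.

By Eq.~(\ref{decay}) the integrand is at most $2^n\prod_je^{-\Gamma u_j/2}$. For
a given labelled forest, the change of variables from the $s_j$ to the $u_j$ is
triangular with unit Jacobian, and $\tau$ enters only as a shift. The region
belonging to this forest thus contributes at most $(4/\Gamma)^n$ to the
integral. The $n!$ labellings cancel the factor $1/n!$, and the signs give
$2^n$. If $F_n$ is the number of unlabelled forests, we obtain
\begin{equation}
|G_n^{\,t}(T)|,\ |G_n(T)|\le16\cdot4^nF_n,\qquad\sum_{n\ge0}4^{-n}F_n=16 .
\label{forest}
\end{equation}
The sum follows from the generating function of binary trees, which obeys
$z(x)=1+xz(x)^2$ and has $z(1/4)=2$. As the free atom relaxes to $\rho_s$,
dominated convergence gives $G_n^{\,t}\to G_n$, and also the convergence of the
sums for $|\epsilon|<1/16$. Summing Eq.~(\ref{forest}) over $n>M$ with the weight
$\epsilon^n$ proves Eq.~(\ref{A}).

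We now turn to strong feedback. According to Eq.~(\ref{wick}), the function
(\ref{def}) depends on the field only through $\kappa$. We may therefore work
with the waveguide, where the atom emits at the rate $\gamma=\Gamma/2$ in each
direction. A vacuum field $a$ passes the atom towards the mirror, leaves it as
$d$ and returns as $b$. With a second vacuum field $a'$ entering through the
mirror, input-output theory \cite{GZ} gives
\begin{align}
d(t)&=a(t)+\sqrt\gamma\,\sigma(t),\qquad
b(t)=-\epsilon e^{i\phi}d(t-\tau)+\sqrt{1-\epsilon^2}\,a'(t),\label{io}\\
\dot\sigma&=-(\Gamma/2+i\Delta)\sigma
-\sigma_z\big[i\Omega/2-\sqrt\gamma\,(a+b)\big].\label{lang}
\end{align}
The source-free part of $\sqrt\gamma(a+b)$ indeed has the commutator
(\ref{kernel}).

Let $\cF$ be the Fock space of the light in a time interval of length $\tau$,
and $N$ its photon number. Let $\rho_k$ be the joint state of the atom at time
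$k\tau$ and of the light that reaches it during the next interval. Then
$\rho_{k+1}=\Phi\rho_k$ with $\Phi=\Lambda W$. The channel $W$ evolves the atom
for a time $\tau$, discards the light that has passed it, and retains the field
$d$. It does not depend on $\epsilon$. The channel $\Lambda$ is the reflection,
that is, a loss channel on $\cF$ with amplitude $-\epsilon e^{i\phi}$.

The output $d(s)$ commutes with later atomic operators, while $a(s)$ commutes
with earlier ones and annihilates the state. For any unit vector $\Psi$ at the
start of an interval, with $a$ in the vacuum, it follows that
\begin{equation}
d(s_1)\cdots d(s_m)\Psi=\gamma^{m/2}\,\cT\sigma(s_1)\cdots\sigma(s_m)\Psi .
\label{out}
\end{equation}
The $m$th factorial moment of $N$ after $W$ is therefore at most
$(\gamma\tau)^m$. Whatever the incident light,
\begin{equation}
\langle N\rangle\le\gamma\tau,\qquad
\langle y^N\rangle\le e^{(y-1)\gamma\tau}\quad(y\ge1).
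\label{mom}
\end{equation}
The same bounds hold when further operators $\sigma$ are inserted during the
interval, since these simply join the time-ordered product.

We show next that two round trips make any two states partly
indistinguishable, treating the light first. Let $\omega_1,\omega_2$ be states
on $\cF$ with $\langle N\rangle\le\gamma\tau$. We claim that their fidelity
after reflection,
$f=\|\sqrt{\Lambda\omega_1}\sqrt{\Lambda\omega_2}\|_1$, obeys
\begin{equation}
f\ge f_0=\exp\Big(-\frac{\pi\gamma\tau\epsilon^2}{1-\epsilon^2}\Big),
\label{fid}
\end{equation}
although $\cF$ contains infinitely many modes. This is trivial for
$\epsilon=0$. Otherwise, let $O(x)$ be the trace of the product of the two states
after a mirror of intensity reflectivity $(1-x)/2$. We use the identity
$O(x)=\tr[(\omega_1\otimes\omega_2)x^{N_-}]$ of Lupu-Gladstein {\it et al.}\
\cite{Lupu}, where $N_-$ counts photons in the difference modes
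$(d_1-d_2)/\sqrt2$. It holds because the swap of the two copies is $(-1)^{N_-}$,
and each photon survives independently with probability $(1-x)/2$.

Thus $O$ is analytic in the unit disc, with $|O|\le1$. Since
$\langle N_-\rangle\le2\gamma\tau$, Jensen's inequality gives
$O(x)\ge x^{2\gamma\tau}$ for $0<x<1$. On the slit
$-1\le x\le1-2\epsilon^2$ the reflectivity is at least $\epsilon^2$. There
$0\le O\le f^2$, because the overlap is bounded by the squared fidelity, which
further loss can only increase. Now the function
\begin{equation}
h(x)=\frac2\pi\,{\rm Re}\arcsin
\Big(\frac{1-\epsilon^2}{\epsilon^2}\,\frac{1-x}{1+x}\Big)
\end{equation}
is bounded and harmonic in the slit disc. It equals 1 on the slit and 0 on the
rest of the boundary. The maximum principle for the subharmonic function
$\ln|O|$ gives $\ln|O(x)|\le2h(x)\ln f$. Hence
$\ln f\ge\gamma\tau\ln x/h(x)$ for real $x$ just below 1, and the limit $x\to1$
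is Eq.~(\ref{fid}).

The atom could still carry the information that the light has lost. We exclude
this by means of the fluorescence that leaks through the mirror. Take any two
states $\rho,\rho'$ of atom and light, and purify $\Phi\rho$ and $\Phi\rho'$ to
vectors $\Psi_1$ and $\Psi_2$ using a reference system $R$. By Eq.~(\ref{fid})
and Uhlmann's theorem \cite{Uhlmann}, there is an operator $U$ on the atom and
$R$ with $\|U\|\le1$ and $\langle\Psi_1|U|\Psi_2\rangle\ge f_0$. We decompose it
as
\begin{equation}
U=U_0+\sigma U_1+\sigma^\dag U_2+\sigma^\dag\sigma U_3 ,
\label{U}
\end{equation}
where the $U_j$ act on $R$, with $\|U_{0,1,2}\|\le1$ and $\|U_3\|\le2$.

Let the next round trip start at $s=0$. We integrate Eq.~(\ref{lang}), using
$a\Psi_i=0$, $\int_0^\tau\|b(s)\Psi_i\|^2ds\le\gamma\tau$ and the
Cauchy-Schwarz inequality. This gives
\begin{equation}
\|[\sigma(s)-\sigma(0)]\Psi_i\|
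\le(\Gamma/2+|\Delta|+\Omega/2)\,s+\gamma\sqrt{s\tau}\le\nu\sqrt{s\tau}
\qquad(0\le s\le\tau).
\label{hold}
\end{equation}
The field transmitted by the mirror is $\sqrt{1-\epsilon^2}\,d(s)$ plus a vacuum
annihilation operator. Let $C$ be its average over $0\le s\le\theta$, divided by
$\sqrt{\gamma(1-\epsilon^2)}$, where
\begin{equation}
\theta=\frac{\tau f_0^2}{144(1+\nu\tau)^2},\qquad
[C,C^\dag]=\xi=\frac1{\gamma(1-\epsilon^2)\theta}>100 .
\end{equation}
Then $C\Psi_i=\theta^{-1}\int_0^\theta\sigma(s)\Psi_i\,ds$, which by
Eq.~(\ref{hold}) lies within $f_0/12$ of $\sigma(0)\Psi_i$. Equation~(\ref{out})
also gives $\|C\Psi_i\|\le1$ and $\|C^2\Psi_i\|\le1$.

Define $Y$ by writing $C$ in place of $\sigma$ in Eq.~(\ref{U}). The matrix
element changes by at most $(1+1+4)f_0/12$, so that
$|\langle\Psi_1|Y|\Psi_2\rangle|\ge f_0/2$. Moreover $\|Y\Psi_2\|$ and
$\|Y^\dag\Psi_1\|$ are at most $2+3\sqrt{1+\xi}\le4\sqrt\xi$. Let
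$D=\frac12\|\Phi^2\rho-\Phi^2\rho'\|_1$, and let $P$ project on the positive part
of $\Phi^2\rho-\Phi^2\rho'$. Taken as a Heisenberg operator at the end of the
round trip, it satisfies $\|(1-P)\Psi_1\|^2+\|P\Psi_2\|^2=1-D$. It commutes with
$Y$, which acts only on $R$ and on discarded light. Therefore
\begin{equation}
\frac{f_0}{2}\le|\langle(1-P)\Psi_1|Y\Psi_2\rangle|
+|\langle Y^\dag\Psi_1|P\Psi_2\rangle|\le4\sqrt{2\xi(1-D)} ,
\end{equation}
and we arrive at
\begin{equation}
1-D\ge\frac{f_0^2}{128\,\xi}
=\frac{\Gamma\tau(1-\epsilon^2)f_0^4}{36864\,(1+\nu\tau)^2}\ge2\lambda\tau .
\label{gap}
\end{equation}

Every traceless Hermitian operator of finite trace norm is a multiple of the
difference of two orthogonal states. Hence $\Phi^2$ contracts all such operators
by the factor $q=e^{-2\lambda\tau}$. There is a unique stationary state
$\rho_\infty$, and $\frac12\|\rho_k-\rho_\infty\|_1\le q^{\lfloor k/2\rfloor}$.
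Write $t=k\tau+t_0$ with $\tau\le t_0<2\tau$. No emission time in
Eq.~(\ref{def}) precedes $k\tau$, so $G^{(2)}(t,t+T)=\ell_{t_0}(\rho_k)$, where
the linear functional $\ell_{t_0}$ takes values between 0 and 16 on states.
Since $2\lfloor k/2\rfloor\tau\ge t-3\tau$, we obtain Eq.~(\ref{B}) with the limit
$\ell_{t_0}(\rho_\infty)$. We still have to show that this limit does not depend
on $t_0$ and is given by Eq.~(\ref{C}).

For this purpose we let $\epsilon$ become complex in the Kraus form of the
reflection,
\begin{equation}
\Lambda X=\sum_{m\ge0}\frac{(1-\epsilon^2)^m}{m!}\int_{[0,\tau]^m}\!\!d^ms\,
(-\epsilon e^{i\phi})^N d(s_1)\cdots d(s_m)\,X\,
d^\dag(s_m)\cdots d^\dag(s_1)(-\epsilon e^{-i\phi})^N .
\end{equation}
With $y=|\epsilon|^2+|1-\epsilon^2|$, the Cauchy-Schwarz inequality and the
binomial theorem give
$\|\Lambda(|\psi\rangle\langle\psi'|)\|_1\le\|y^{N/2}\psi\|\,\|y^{N/2}\psi'\|$.
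Together with Eq.~(\ref{mom}), this shows that $\Phi$ has norm at most
$e^{(y-1)\gamma\tau}$. A cut-off on $N$ turns $\Phi$ into a polynomial in
$\epsilon$. These polynomials converge in norm, locally uniformly, because
Eq.~(\ref{mom}) holds for arbitrarily large $y$. So $\Phi$ is an entire function
of $\epsilon$, and by continuation it preserves the trace. The functional
$\ell_{t_0}$ is entire as well, being composed of finitely many such steps with
operators $\sigma$ inserted.

Fix $0\le\epsilon_0<1$. There $\Phi^{2m}$ has norm at most $2q^m$ on traceless
operators, Hermitian or not. We choose $m$ such that $2q^m\le1/2$. By continuity
this norm stays below $3/4$ in a complex disc around $\epsilon_0$. In that disc
the differences $\rho_{k+1}-\rho_k=\Phi^k(\rho_1-\rho_0)$ are uniformly summable.
Hence $\ell_{t_0}(\rho_\infty)$ is analytic in a connected neighbourhood of
$[0,1)$. Near $\epsilon=0$ it equals $\sum_n\epsilon^nG_n(T)$, so it is
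independent of $t_0$ everywhere. This completes the proof of Eq.~(\ref{B}).
Finally, Lindel\"of's theorem \cite{Hardy} states that if a power series
$\sum_nc_n\epsilon^n$ with nonzero radius of convergence can be continued
analytically along the segment $[0,\epsilon]$, then
$c_0+\sum_{n\ge1}n^{-\eta n}c_n\epsilon^n$ tends to the continued value as
$\eta\to0^+$. This is Eq.~(\ref{C}).

We now compare with Eq.~(\ref{old}), taking $\mu=e^{i\phi}$. The term
$G_0=\langle\!\langle\cD(T)\cD(0)\rangle\!\rangle$ starts at order $\Omega^4$. To
this order the recycling term $\Gamma\sigma X\sigma^\dag$ of $\cL$ does not
contribute, as it would require a further excitation. The two sides of the
density matrix then evolve independently. Two emissions separated by a time $u$
have the amplitude $\beta(\infty)\beta(u)$, with
$\beta(u)=i\Omega(1-e^{-(\Gamma/2+i\Delta)u})/(\Gamma+2i\Delta)$. Adding the four
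paths in Eq.~(\ref{def}) reproduces Eq.~(\ref{old}), with the prefactor
$|\beta(\infty)|^2$.

The first feature reported in Ref.~\cite{Dubin} concerns coincidences. Since
$\sigma^2=0$, only one direct and one reflected photon can arrive together, and
$\cT E(t)^2=-2\mu\,\sigma(t)\sigma(t-\tau)$. With $\rho_g=|g\rangle\langle g|$
and $w_u(X)=\langle e|(e^{\cL u}X)|e\rangle$, Eq.~(\ref{Gn}) gives
$G_0(0)=4p\,w_\tau(\rho_g)$. Without back-action the coincidence rate is thus
independent of $\phi$ at any intensity. The next term is
\begin{equation}
G_1(0)=4\Gamma\,{\rm Re}\,e^{i\phi}\Big\{
\int_0^\tau\!du\,w_u(J_+\rho_s)\,w_u(K_+e^{\cL(\tau-u)}\rho_g)
+w_\tau(\rho_g)\!\int_0^\infty\!du\,w_u(K_+e^{\cL\tau}J_+\rho_s)\Big\}.
\label{G1}
\end{equation}
The two integrals describe light that returns between the two emissions and
before the first one, respectively.

We evaluate them for $\Delta=0$ and $\Gamma\tau\to\infty$, in units $\Gamma=1$.
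Let $Z=1+2\Omega^2$, so that $p=\Omega^2/Z$. For traceless $X$, the coordinates
$(X_{ee},(X_{eg}-X_{ge})/2i)$ evolve with the matrix $A$ below, and $Q$ solves
$A^{\sf T}Q+QA=-{\rm diag}(1,0)$:
\begin{equation}
A=\begin{pmatrix}-1&\Omega\\-\Omega&-1/2\end{pmatrix},\qquad
Q=\frac1{6Z}\begin{pmatrix}3+4\Omega^2&2\Omega\\2\Omega&4\Omega^2\end{pmatrix}.
\end{equation}
The matrix $J_+\rho_s-i(\Omega/Z)\rho_s$ is traceless, with coordinates
$i{\bf v}$, where ${\bf v}=(\Omega^2/Z^2)(-\Omega,\Omega^2-1/2)$. The coordinates
of $K_+\rho_s$ are $-i{\bf v}'$, where ${\bf v}'=(\Omega,1/2)/Z$. One finds
$\int_0^\infty(e^{Au}{\bf v}')_1du=2\Omega/Z^2$ and
$\int_0^\infty(e^{Au}{\bf v})_1(e^{Au}{\bf v}')_1du
={\bf v}^{\sf T}Q{\bf v}'=-\Omega^4/Z^4$.
The braces in Eq.~(\ref{G1}) therefore tend to
$2p(\Omega/Z)(2\Omega/Z^2)-\Omega^4/Z^4=3p^2/Z^2$. In terms of the saturation
parameter $S=2\Omega^2/\Gamma^2$, the coincidence rate at long delay is
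\begin{equation}
G^{(2)}(0)=4p^2\Big[1+\frac{3\epsilon\cos\phi}{(1+S)^2}\Big]+O(\epsilon^2),
\label{coinc}
\end{equation}
where Eq.~(\ref{A}) bounds the remainder uniformly in the delay. The two
detected photons still do not interfere. The phase enters through other photons
that return to drive the atom, and this fringe fades with saturation.

The second feature is the limit $T\to\infty$. The first detection leaves atom and
light in an unnormalized state whose trace is the stationary intensity $I$. By
Eq.~(\ref{gap}) this state relaxes to $I\rho_\infty$, so that
$G^{(2)}(T)\to I^2$ for every $\epsilon<1$. At order $\epsilon^0$, on resonance
and at long delay, $I=2p[1-\cos\phi/(1+S)]$. At a node the ratio
$G^{(2)}(0)/G^{(2)}(\infty)$ is then $(1+1/S)^2$, whereas Eq.~(\ref{old}) makes it
infinite. At this order we recover the intensity-dependent bunching known from
unbalanced interferometers \cite{Wang}.

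The third feature is the kink. Let $\Psi$ now purify $\rho_\infty$ at a time
before $-2\tau$, and let $\Xi(T)=\cT E(T)E(0)\Psi$. This vector is a combination
of four vectors $\cT\sigma(s)\sigma(s')\Psi$, which we differentiate in $s$ using
Eq.~(\ref{lang}). By the argument leading to Eq.~(\ref{out}), the square bracket
of Eq.~(\ref{lang}) acts under $\cT$ as
$V(s)=i\Omega/2+(\epsilon\Gamma/2)e^{i\phi}\sigma(s-\tau)$. The derivative is
therefore continuous for $s\ne s'$. As $s\to s'\pm0$ it tends to
$\pm\sigma(s')V(s')\Psi$, because $\sigma\sigma_z=-\sigma_z\sigma=\sigma$. For
$T>0$ the two times coincide only in the term
$-\mu\cT\sigma(T-\tau)\sigma(0)\Psi$, at $T=\tau$. It follows that
$G^{(2)}=\|\Xi\|^2$ is continuously differentiable at every other $T>0$, while
\begin{equation}
\frac{dG^{(2)}}{dT}\Big|_{\tau+0}-\frac{dG^{(2)}}{dT}\Big|_{\tau-0}
=-4\,{\rm Re}\big[\mu\,\langle\Xi(\tau)|\sigma(0)V(0)\Psi\rangle\big].
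\end{equation}
However strong the feedback, repeated round trips create no kinks at
$2\tau,3\tau,\dots$ The kink at $\tau$ measures the amplitude for immediate
re-excitation by the laser and the returning field together.

These results have limits. The constants in Eqs.~(\ref{A}) and (\ref{B}) are
not optimized, and our bound on the rate falls exponentially with $\Gamma\tau$.
Equations~(\ref{B}) and (\ref{finite}) give approximations with an explicit error
for every $\epsilon<1$, but at strong feedback tensor networks \cite{VP} remain
the practical way to obtain numbers. The relaxation of the state cannot extend
to $\epsilon=1$ for all parameters, since an undriven atom at a node then keeps
part of its excitation forever \cite{Tufarelli}. We leave the driven case at
exactly $\epsilon=1$ open. For a multi-level ion with one reflected dipole
component $\sigma$, $\|\sigma\|\le1$, the series and the counting of forests are
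unchanged. If the factor $e^{-\Gamma u/2}$ in Eq.~(\ref{decay}) is replaced by a
function with finite integral $t_r$, then Eq.~(\ref{A}) holds with
$8\Gamma t_r\epsilon$ in place of $16\epsilon$, provided this number is below 1.
Our proof for larger $\epsilon$ uses Eq.~(\ref{U}) and is specific to two levels.

In summary, we have expressed the stationary photon correlations of a two-level
atom in a half-cavity through free-space Bloch propagators, with no restriction
on the laser intensity, the delay or the number of photons in flight. Any loss,
however small, makes the stationary state unique and the correlations analytic
in the feedback strength. The expansion about free space therefore determines
them for all $\epsilon<1$. It contains the formula used for the ion experiment
as a limiting case, and it predicts a fringe in the coincidence rate that is a
direct signature of the delayed back-action.

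\end{document}
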